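# The structure of Yetter–Drinfeld post-Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sciandra proved that Yetter–Drinfeld (YD) post-Hopf algebras are equivalent to YD braces and to certain relative Rota–Baxter operators. We describe the objects of these categories. The finite-dimensional ones are exactly the conormal quotients of transmutations of finite-dimensional coquasitriangular Hopf algebras. In any dimension the antipodes are bijective, and there is a canonical normal subobject that is a transmutation and has cocommutative quotient. We also extend Sciandra's equivalence to all bijective operators and his adjunction to all injective operators, and show that injectivity cannot be dropped.

## 1. Introduction

We work over an arbitrary field $k$ and use Sweedler notation.

A YD post-Hopf algebra $(H,\cdot,\rightharpoonup)$ in the sense of [Sc] has a *subadjacent Hopf algebra*, with product $ab=a_1\cdot(a_2\rightharpoonup b)$. We denote this ordinary Hopf algebra by $H$ and its antipode by $S$. The original product and antipode are recovered by
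$$a\cdot b=a_1\,(Sa_2\rightharpoonup b),\qquad \underline S(a)=a_1\rightharpoonup Sa_2 .$$
We therefore call $\rightharpoonup$ a **YD structure** on the Hopf algebra $H$.

### Previously known results

Sciandra [Sc], extending Li, Sheng and Tang [LST], proved the following.

- $(H,\cdot)$ is a Hopf algebra in the prebraided category ${}^H_H\mathcal{YD}$, with coaction $\delta(a)=a_1S(a_3)\otimes a_2$. The category $\mathsf{YDPH}$ of YD post-Hopf algebras is isomorphic to the categories of YD braces and of matched pairs of actions of Ferri and Sciandra [FS].
- The functor $L(H,\cdot,\rightharpoonup)=(\mathrm{id}:(H,\cdot)\to H)$ is an equivalence onto the category of bijective YD relative Rota–Baxter operators $R:K\to H$ for which $K$ has the coadjoint coaction $a\mapsto R(a_1)SR(a_3)\otimes a_2$.
- $L$ has a right adjoint on the category of injective operators for which $K$ has this coaction and an antipode.

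Further equivalent descriptions are now known: braiding operators [GGV, Li1], double cross products with a projection [Li1], and trifactorised pairs [Le]. Li [Li2] identified the operators with coadjoint coaction and an antipode, injective or not, with double cross products with a projection, and studied when they induce matched pairs of actions.

There are two basic families of examples. One consists of the cocommutative post-Hopf algebras. The other consists of Majid's *transmutations*: a coquasitriangular Hopf algebra $(A,\sigma)$ has the YD structure [FS]
$$x\rightharpoonup_\sigma a=\sigma(x,a_1Sa_3)\,a_2. \tag{1}$$
Some small cases have been classified by computation [Li1, XL]. For example, the Kac–Paljutkin algebra has six YD structures, two of which belong to neither family [XL].

### New results

Call a surjection $\pi:A\to H$ of finite-dimensional Hopf algebras *conormal* if $\pi^*(H^*)$ is a normal Hopf subalgebra of $A^*$.

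**Theorem A.** *Let $H$ be a Hopf algebra of finite dimension $d$. A linear map $\rightharpoonup:H\otimes H\to H$ is a YD structure if and only if there are a finite-dimensional coquasitriangular Hopf algebra $(A,\sigma)$ and a conormal surjection $\pi:A\to H$ such that*
$$\pi(x)\rightharpoonup\pi(a)=\sigma(x,a_1Sa_3)\,\pi(a_2)\qquad(x,a\in A).$$
*One can always take $\dim A\le d^3$. In particular, $H$ admits a YD structure if and only if $H^*$ is a normal Hopf subalgebra of a finite-dimensional quasitriangular Hopf algebra.*

For any Hopf algebra $H$, let $H_{\rm ad}$ be the smallest Hopf subalgebra with $\delta(H)\subseteq H_{\rm ad}\otimes H$. A superscript $+$ denotes the kernel of the counit.

**Theorem B.** *Let $\rightharpoonup$ be a YD structure on a Hopf algebra $H$ of any dimension.*

1. *The antipodes $S$ and $\underline S$ are bijective.*
2. *$H_{\rm ad}$ has a unique coquasitriangular structure $\sigma$ such that $x\rightharpoonup a=\sigma(x,a_1Sa_3)a_2$ for all $x\in H_{\rm ad}$ and $a\in H$. Moreover, $(H,\cdot)$ is a Hopf algebra in the braided category of $(H_{\rm ad},\sigma)$-comodules.*
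3. *$H_{\rm ad}$ is normal in $H$ and stable under $H\rightharpoonup-$. The quotient $H/HH_{\rm ad}^+$ is cocommutative and inherits the YD structure, so it is a cocommutative post-Hopf algebra.*

*Consequently, if $H_{\rm ad}=H$, then $\sigma\mapsto\ \rightharpoonup_\sigma$ is a bijection from the coquasitriangular structures on $H$ to the YD structures on $H$.*

**Theorem C.**

1. *$L$ is an equivalence from $\mathsf{YDPH}$ to the category of all bijective YD relative Rota–Baxter operators.*
2. *$L$ has a right adjoint on the category of all injective operators $R:K\to H$. No antipode on $K$ and no condition on its coaction are needed.*
3. *$L$ has no right adjoint on the category of all operators. This remains true if $K$ is required to have an antipode and the coadjoint coaction.*

**Related results.** For group algebras, Theorem A is close to the work of Lu, Yan and Zhu on positive quasitriangular structures [LYZ].

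Theorem B(2) rests on Proposition 5.1, which concerns arbitrary factorizations of Hopf algebras with bijective antipodes. It has a counterpart for fusion categories: the adjoint subcategory of an exact factorization is a twisted Deligne product [MPP], and an exact factorization of categories with trivial universal grading is a Deligne product [ENO]. Factorizations into two Taft algebras were computed in [Ag]. Our proposition assumes neither semisimplicity nor finite dimension.

## 2. Quoted results

**(F1) Matched pairs** [Sc, §3.1; FS]. YD structures on $H$ are the same as *matched pairs of actions*. These consist of a left action $\rightharpoonup$ and a right action $\leftharpoonup$ of $H$ on itself, both coalgebra maps, such that
$$x\rightharpoonup1=\varepsilon(x)1,\qquad x\rightharpoonup ab=(x_1\rightharpoonup a_1)\big((x_2\leftharpoonup a_2)\rightharpoonup b\big),\tag{2}$$
$$1\leftharpoonup a=\varepsilon(a)1,\qquad xy\leftharpoonup a=\big(x\leftharpoonup(y_1\rightharpoonup a_1)\big)(y_2\leftharpoonup a_2),\tag{3}$$
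$$xa=(x_1\rightharpoonup a_1)(x_2\leftharpoonup a_2),\tag{4}$$
$$(x_1\rightharpoonup a_1)\otimes(x_2\leftharpoonup a_2)=(x_2\rightharpoonup a_2)\otimes(x_1\leftharpoonup a_1).\tag{5}$$
Morphisms in $\mathsf{YDPH}$ are the Hopf algebra maps preserving the actions. By (4),
$$x\leftharpoonup a=S(x_1\rightharpoonup a_1)x_2a_2,\qquad x\rightharpoonup a=x_1a_1S(x_2\leftharpoonup a_2).\tag{6}$$
Applying (2) to the product $a_1Sa_2$ and using uniqueness of convolution inverses gives
$$S(x\rightharpoonup a)=(x\leftharpoonup a_1)\rightharpoonup Sa_2.\tag{7}$$

**(F2) The braiding operator** [Li1, Theorem 3.2; see also GGV]. Let $r(x\otimes a)$ be the common value in (5), and let $m$ be the multiplication of $H$. Then $r$ is a coalgebra map satisfying the braid equation and $mr=m$. It also satisfies
$$\begin{gathered}r(m\otimes\mathrm{id})=(\mathrm{id}\otimes m)r_{12}r_{23},\qquad r(\mathrm{id}\otimes m)=(m\otimes\mathrm{id})r_{23}r_{12},\\ r(1\otimes a)=a\otimes1,\qquad r(x\otimes1)=1\otimes x.\end{gathered}\tag{8}$$
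It is invertible, with
$$r^{-1}(a\otimes x)=\big(x_1\leftharpoonup(Sx_2\rightharpoonup Sa_1)\big)\otimes\big((Sx_3\leftharpoonup Sa_2)\rightharpoonup a_3\big).\tag{9}$$
The verification in [Li1] uses neither a hypothesis on $k$ nor bijectivity of $S$.

**(F3) Skew pairings.** A *skew pairing* of two bialgebras is a bilinear form with
$$\sigma(xy,a)=\sigma(y,a_1)\sigma(x,a_2),\qquad\sigma(1,a)=\varepsilon(a),\tag{10}$$
$$\sigma(x,ab)=\sigma(x_1,a)\sigma(x_2,b),\qquad\sigma(x,1)=\varepsilon(x).\tag{11}$$
For Hopf algebras, it has convolution inverse $\sigma^{-1}(x,a)=\sigma(x,Sa)$, and $\sigma(Sx,Sa)=\sigma(x,a)$.

A *coquasitriangular structure* on a bialgebra is a convolution invertible skew pairing of it with itself such that
$$\sigma(x_1,a_1)\,a_2x_2=x_1a_1\,\sigma(x_2,a_2).\tag{12}$$
Our $\sigma$ is the $\mathcal R^{-1}$ of [Sc]. Left comodules are then braided by $v\otimes w\mapsto\sigma(v_{[-1]},w_{[-1]})w_{[0]}\otimes v_{[0]}$, and
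$$r_\sigma(x\otimes a)=\sigma(x_1,a_1)\,a_2\otimes x_2\,\sigma^{-1}(x_3,a_3)$$
satisfies (8). On a Hopf algebra, $r_\sigma$ is the braiding operator of the matched pair given by (1) and $x\leftharpoonup_\sigma a=\sigma(S(x_1)x_3,Sa)x_2$ [FS, §5].

**(F4) The FRT construction** [Ka, §VIII.6]. Let $r$ be an invertible solution of the braid equation on a finite-dimensional space $V$. There is a bialgebra $F$ that is universal among bialgebras coacting on $V$ from the left so that $r$ is colinear. It is generated by the coefficient coalgebra of $V$. It has a coquasitriangular structure whose braiding on $V\otimes V$ is $r$.

## 3. Proof of Theorem A

### Sufficiency

Let $\pi:A\to H$ be conormal, with kernel $I$. For $u,f\in A^*$ we have
$$(u_1fSu_2)(a)=u(a_1Sa_3)f(a_2),\qquad (S(u_1)fu_2)(x)=u(S(x_1)x_3)f(x_2).\tag{13}$$
Normality of $I^\perp$ therefore gives $A\rightharpoonup_\sigma I\subseteq I$ and $I\leftharpoonup_\sigma A\subseteq I$. Since $I$ is a Hopf ideal, (6) then gives $I\rightharpoonup_\sigma A\subseteq I$ and $A\leftharpoonup_\sigma I\subseteq I$. So the matched pair descends to $H$.

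### Necessity

Let $\rightharpoonup$ be a YD structure on $H$. We first cover $H$ by an FRT bialgebra, and then pass to a finite-dimensional Hopf quotient of that bialgebra.

**Step 1: a bialgebra cover.** Apply (F4) to $V=H$ and the braiding operator $r$. We obtain $(F,\sigma)$, generated by the coefficient coalgebra $X$ of $V$.

Since $r$ is a coalgebra map and $mr=m$, it is colinear for the regular coaction of $H$ on $V$. So there is a bialgebra map $\pi:F\to H$ with $\pi(v_{[-1]})\otimes v_{[0]}=\Delta v$. Applying $\mathrm{id}\otimes\varepsilon$ shows that $\pi$ is surjective. We claim that
$$(\pi\otimes\pi)\,r_\sigma=r\,(\pi\otimes\pi).\tag{14}$$

On $X\otimes X$, this is equivalent to
$$\sigma(x_1,a_1)\,\pi a_2\otimes\pi x_2=r(\pi x_1\otimes\pi a_1)\,\sigma(x_2,a_2).$$
Put $x=v_{[-1]}$ and $a=w_{[-1]}$, and tensor with $w_{[0]}\otimes v_{[0]}$. The two sides become $\Delta_{H\otimes H}\,r(v\otimes w)$ and $(r\otimes r)\Delta_{H\otimes H}(v\otimes w)$, which are equal.

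Both $r$ and $r_\sigma$ satisfy (8), and $r_\sigma(X^i\otimes X^j)\subseteq X^j\otimes X^i$. Induction on $i$ and $j$ now proves (14) on every $X^i\otimes X^j$.

**Step 2: a dimension bound.** Put $\ell_+(y)=\sigma(y,-)$ and $\ell_-(b)=\sigma(-,b)$. By (10) and (11), the spaces
$$U_+=\ell_+(F),\qquad U_-=\ell_-(F),\qquad U_0=\pi^*(H^*)$$
are sub-bialgebras of the finite dual $F^\circ$. The algebra $U_\pm$ is generated by $\ell_\pm(X)$. We show that the space $U=U_-U_+U_0$ has dimension at most $d^3$.

The $F$-comodule $W=\bigoplus_{n\ge0}V^{\otimes n}$ has coefficient coalgebra $F$. Hence
$$\rho:F^*\to\operatorname{End}W,\qquad\rho(u)w=u(w_{[-1]})w_{[0]},$$
is an injective algebra antihomomorphism.

Regard $W$ also as the direct sum of the coalgebras $H^{\otimes n}$, and let $\mu:W\to H$ be multiplication. The algebra $N=\rho(U_0)$ consists of the operators
$$n_f(w)=f(\mu w_1)\,w_2\qquad(f\in H^*).$$

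On each summand, the comodule braidings $c:V\otimes W\to W\otimes V$ and $c':W\otimes V\to V\otimes W$ are composites of copies of $r$. So they are coalgebra maps. By (8),
$$(\mu\otimes\mathrm{id})c=r(\mathrm{id}\otimes\mu),\qquad(\mathrm{id}\otimes\mu)c'=r(\mu\otimes\mathrm{id}).$$
Again by (8), the coalgebra maps
$$x\triangleright w=(\mathrm{id}\otimes\varepsilon)c(x\otimes w),\qquad w\triangleleft a=(\varepsilon\otimes\mathrm{id})c'(w\otimes a)$$
are a left and a right action of $H$ on $W$. Let $P$ and $Q$ be the algebras of operators $x\triangleright-$ and $-\triangleleft a$, respectively. Each of $N,P,Q$ has dimension at most $d$. We have
$$n_f(x\triangleright w)=f(x_1\rightharpoonup\mu w_1)\,x_2\triangleright w_2,\qquad n_f(w\triangleleft a)=f(\mu w_1\leftharpoonup a_1)\,w_2\triangleleft a_2.$$
Thus $NP\subseteq PN$ and $NQ\subseteq QN$. In particular, $PN$ and $QN$ are algebras.

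A coalgebra map $\gamma$ into a tensor product of two coalgebras, with components $\gamma'$ and $\gamma''$, satisfies $\gamma(z)=\gamma'(z_1)\otimes\gamma''(z_2)=\gamma'(z_2)\otimes\gamma''(z_1)$. Therefore
$$c(x\otimes w)=(x_2\triangleright w_2)\otimes(x_1\leftharpoonup\mu w_1),\qquad c'(w\otimes a)=(\mu w_1\rightharpoonup a_1)\otimes(w_2\triangleleft a_2).$$
The space $\rho\ell_+(X)$ is spanned by the operators $(\mathrm{id}\otimes f)c(x\otimes-)$, so it lies in $PN$. Likewise $\rho\ell_-(X)$ is spanned by the operators $(f\otimes\mathrm{id})c'(-\otimes a)$, so it lies in $QN$. Hence
$$\rho(U)=\rho(U_0)\rho(U_+)\rho(U_-)\subseteq N\,PN\,QN\subseteq PQN,$$
and $\dim U\le d^3$.

**Step 3: $U$ is a Hopf algebra.** The treatment of $U_\pm$ here is modelled on Radford's minimal quasitriangular Hopf algebras [Ra]. We use the following observation.

> Let $B$ be a finite-dimensional bialgebra that is a subalgebra of an algebra $B'$. Suppose a surjective coalgebra map $\phi:Y\to B$ is convolution invertible in $\operatorname{Hom}(Y,B')$. Then $B$ is a Hopf algebra.

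Indeed, $t\mapsto t\phi$ embeds the finite-dimensional convolution algebra $\operatorname{End}B$ in $\operatorname{Hom}(Y,B')$. So $\mathrm{id}_B$ is not a zero divisor, and hence is invertible.

Since $\sigma$ is invertible, the observation applies to $\ell_+:F\to U_+$ and $\ell_-:F\to U_-^{\rm cop}$, with $B'=F^*$. Finite-dimensional Hopf algebras have bijective antipodes, so $U_+$ and $U_-$ are Hopf algebras. So is $U_0\cong H^*$.

Let $B$ be any of these three, and let $f\in B$. Apply $f$ to (12), and read the result first as a function of $x$ and then as a function of $a$. This gives
$$f_1\,\ell_-\big(f_2(a_1)a_2\big)=\ell_-\big(a_1f_1(a_2)\big)f_2,\qquad f_2\,\ell_+\big(f_1(x_1)x_2\big)=\ell_+\big(x_1f_2(x_2)\big)f_1 .$$
The endomorphisms
$$f\otimes a\mapsto f_1\otimes f_2(a_1)a_2,\qquad f\otimes x\mapsto f_2\otimes f_1(x_1)x_2$$
of $B\otimes F$ are surjective. Preimages of $f\otimes a$ and $f\otimes x$ are $f_1\otimes(S^{-1}f_2)(a_1)a_2$ and $f_2\otimes(Sf_1)(x_1)x_2$, respectively. Hence $BU_\pm\subseteq U_\pm B$.

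It follows that $U$ is a sub-bialgebra of $F^\circ$. Multiplication $U_-\otimes U_+\otimes U_0\to U$ is a surjective coalgebra map, with convolution inverse $u\otimes v\otimes w\mapsto S(w)S(v)S(u)$. By the observation, $U$ is a Hopf algebra.

**Step 4: the finite cover.** Put $A=F/U^\perp\cong U^*$. This is a Hopf algebra of dimension at most $d^3$. Since $U$ contains $U_+$, $U_-$ and $U_0$, both $\sigma$ and $\pi$ descend to $A$. So $(A,\sigma)$ is coquasitriangular, and by (14) the map $\pi:A\to H$ preserves both actions.

It remains to show that $U_0$ is normal in $A^*=U$. Let $f\in H^*$. For $u=\sigma(x,-)$ and $v=\sigma(-,Sa)$, equation (13) gives
$$u_1(f\pi)Su_2=f\big(\pi x\rightharpoonup\pi(-)\big),\qquad S(v_1)(f\pi)v_2=f\big(\pi(-)\leftharpoonup\pi a\big).$$
Both lie in $U_0$. So $U_0$ is stable under the left adjoint action of $U_+$ and the right adjoint action of $U_-$.

In any Hopf algebra, the antipode converts the right adjoint action into the left one:
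$$S\big(S(v_1)gv_2\big)=(Sv)_1\,S(g)\,S\big((Sv)_2\big).\tag{15}$$
As $S$ is bijective on $U_0$ and $U_\pm$, the subalgebra $U_0$ is stable under both adjoint actions of $U_+$, $U_-$ and $U_0$. These generate $U$, so $U_0$ is normal. ∎

**Remark.** Finite dimension cannot be omitted. By (1), in any quotient of a transmutation each space $H\rightharpoonup a$ is finite-dimensional. This fails for $H=kG$ with the conjugation action whenever $G$ has an infinite conjugacy class.

## 4. Proof of Theorem B(1)

Consider the subspace
$$Z=\{z\in H\otimes H:\ z_1\otimes m(z_2)=z\otimes1\}$$
of the tensor coalgebra. The map $\kappa(a)=a_1\otimes Sa_2$ takes values in $Z$.

Conversely, let $z=\sum x\otimes y\in Z$ and put $a=\sum x\varepsilon(y)$. Applying $\varepsilon$ to the middle factor of the defining equation gives $\sum x_1\otimes x_2y=a\otimes1$, whence $z=\kappa(a)$. So $\kappa:H\to Z$ is bijective, with inverse $\mathrm{id}\otimes\varepsilon$.

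The coalgebra maps $r^{\pm1}$ satisfy $mr^{\pm1}=m$, so they preserve $Z$. Hence $\underline S=(\mathrm{id}\otimes\varepsilon)r\kappa$ is bijective, with inverse $(\mathrm{id}\otimes\varepsilon)r^{-1}\kappa$. By (9),
$$\underline S^{-1}(a)=Sa_3\leftharpoonup(S^2a_2\rightharpoonup Sa_1)=\varphi(Sa),\qquad\text{where }\varphi(b)=b_1\leftharpoonup(Sb_2\rightharpoonup b_3).$$
Thus $S$ is injective. By (7),
$$S\big((a_1\leftharpoonup Sa_2)\rightharpoonup a_3\big)=\big(a_1\leftharpoonup S(a_2)a_3\big)\rightharpoonup Sa_4=\underline S(a).$$
Thus $S$ is surjective. ∎

## 5. The canonical skew pairing

Write $\delta(a)=a_{-1}\otimes a_0=a_1Sa_3\otimes a_2$. Let $H$ have bijective antipode, and let $C$ be the coefficient coalgebra of $(H,\delta)$. It is spanned by the elements $x_{-1}\xi(x_0)$ with $x\in H$ and $\xi\in H^*$.

Since $S^2$ is a Hopf algebra automorphism, $S^2(C)=C$. So $H_{\rm ad}$ is generated as an algebra by $C+S(C)$, and its antipode is bijective. For the relation of $C$ to the Hopf cocenter, compare [CK].

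**Proposition 5.1.** *Let $K$ and $H$ be Hopf subalgebras of a Hopf algebra $D$, both with bijective antipode, such that multiplication $K\otimes H\to D$ is bijective. Define $p:D\to K$ by $p(ax)=a\varepsilon(x)$ for $a\in K$, $x\in H$, and put $d\rightharpoonup a=p(da)$.*

*(i) There is a unique skew pairing $\sigma:H_{\rm ad}\otimes K_{\rm ad}\to k$ such that*
$$y\rightharpoonup a=\sigma(y,a_{-1})a_0\qquad(y\in H_{\rm ad},\ a\in K).$$

*(ii) In $D$ one has $\sigma(y_1,b_1)b_2y_2=y_1b_1\sigma(y_2,b_2)$ for all $y\in H_{\rm ad}$ and $b\in K_{\rm ad}$.*

*(iii) $H\rightharpoonup K_{\rm ad}\subseteq K_{\rm ad}$, and $K_{\rm ad}$ is normal in $K$.*

In particular, if $H_{\rm ad}=H$ and $K_{\rm ad}=K$, then every such factorization is a generalized quantum double.

*Proof.* Let $C\subseteq H$ and $E\subseteq K$ be the coefficient coalgebras of $\delta$.

**Step 1: the key identity.** The map $ax\mapsto S^{-1}(x)S^{-1}(a)$ is an antipode for $D^{\rm cop}$, so $S$ is bijective on $D$. Since $S(ax)=S(x)S(a)$, multiplication $H\otimes K\to D$ is also bijective. Define $q:D\to H$ by $q(xa)=x\varepsilon(a)$, and put $d\triangleright x=q(dx)$.

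The kernels of $p$ and $q$ are the left ideals $DH^+$ and $DK^+$. So $\rightharpoonup$ and $\triangleright$ are actions of $D$, and $p,q$ are $D$-linear. Evaluating on $ax$ and on $xa$, respectively, gives
$$\delta p=(\mathrm{id}\otimes p)\delta,\qquad\delta q=(\mathrm{id}\otimes q)\delta.\tag{16}$$

For $x\in H$ and $a\in K$, define
$$c(x\otimes a)=(x_{-1}\rightharpoonup a)\otimes x_0,\qquad c'(a\otimes x)=(a_{-1}\triangleright x)\otimes a_0.$$
By (16), for every $d\in D$,
$$c(qd_1\otimes pd_2)=p(d_1S(d_3)d_4)\otimes qd_2=pd_1\otimes qd_2.$$
In the same way, $c'(pd_1\otimes qd_2)=qd_1\otimes pd_2$.

For $d=xa$ we have $qd_1\otimes pd_2=x_1\otimes(x_2\rightharpoonup a)$. These elements span $H\otimes K$, because the operator
$$\theta(x\otimes a)=x_1\otimes(x_2\rightharpoonup a)$$
has inverse $x\otimes a\mapsto x_1\otimes(Sx_2\rightharpoonup a)$. Hence $c'c=\mathrm{id}$.

Let $x\triangleleft b=S^{-1}(b)\triangleright x$, a right action of $K$ on $H$. The inverse of $c'$ is $x\otimes a\mapsto a_0\otimes(x\triangleleft a_{-1})$. Therefore
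$$(x_{-1}\rightharpoonup a)\otimes x_0=a_0\otimes(x\triangleleft a_{-1})\qquad(x\in H,\ a\in K).\tag{17}$$

**Step 2: the form on $C\otimes E$.** For $f\in E^*$ put $\hat f(a)=f(a_{-1})a_0$. The map $f\mapsto\hat f$ is an injective algebra antihomomorphism $E^*\to\operatorname{End}K$. Call its image $\mathcal E$.

By (17), the element $y=x_{-1}\xi(x_0)$ of $C$ acts on $K$ as $\hat f$, where $f(b)=\xi(x\triangleleft b)$. Consequently there is a unique bilinear form $\sigma_0$ on $C\otimes E$ satisfying the first of the equations
$$y\rightharpoonup a=\sigma_0(y,a_{-1})a_0,\qquad x\triangleleft b=\sigma_0(x_{-1},b)x_0\qquad(y\in C,\ b\in E),$$
and the formula for $f$ shows that it also satisfies the second.

**Step 3: extension in each variable.** We claim that $S(C)$ also acts on $K$ by elements of $\mathcal E$. Let $X\subseteq C$ and $Y\subseteq K$ be finite-dimensional subcoalgebras. Then $Y$ is a subcomodule for $\delta$.

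The restriction of $\theta$ to $X\otimes K$ lies in $\operatorname{End}(X)\otimes\mathcal E$. So it preserves the finite-dimensional space $X\otimes Y$, and there $\theta^{-1}$ is a polynomial in $\theta$. Applying $\varepsilon\otimes\mathrm{id}$, we see that for $y\in X$ the operator $Sy\rightharpoonup-$ agrees on $Y$ with some $\hat f$. The restriction of $f$ to the coefficient coalgebra of $(Y,\delta)$ is unique, so these restrictions are compatible as $Y$ grows. This proves the claim.

Hence all of $H_{\rm ad}$ acts by elements of $\mathcal E$. We obtain an extension $\sigma_1:H_{\rm ad}\otimes E\to k$ of $\sigma_0$ with $y\rightharpoonup a=\sigma_1(y,a_{-1})a_0$. It satisfies (10) because $\rightharpoonup$ is a left action.

Apply the same argument to the operator $b\otimes x\mapsto b_2\otimes(x\triangleleft b_1)$, whose inverse is $b\otimes x\mapsto b_2\otimes(x\triangleleft Sb_1)$. It gives an extension $\sigma_2:C\otimes K_{\rm ad}\to k$ of $\sigma_0$ with $x\triangleleft b=\sigma_2(x_{-1},b)x_0$. This extension satisfies (11).

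**Step 4: gluing.** Form the external direct sums of coalgebras $\tilde C=C\oplus S(C)$ and $\tilde E=E\oplus S(E)$. Extend $\sigma_1$ to $H_{\rm ad}\otimes\tilde E$ and $\sigma_2$ to $\tilde C\otimes K_{\rm ad}$, using the rule $\sigma_i(Sy,Sb)=\sigma_i(y,b)$ on the new summands. The extensions still satisfy (10) and (11), respectively.

They induce the same form on $\tilde C\otimes\tilde E$. This is clear on $C\otimes E$ and $S(C)\otimes S(E)$. On the other two summands we need, in terms of the original forms,
$$\sigma_1(S^{-1}y,b)=\sigma_2(y,Sb),\qquad\sigma_1(Sy,b)=\sigma_2(y,S^{-1}b)\qquad(y\in C,\ b\in E).$$
By (10) and (11), both sides of the first equation are inverse to $\sigma_0$ in $(C\otimes E)^*$. Both sides of the second are inverse to $\sigma_0$ in $(C^{\rm cop}\otimes E)^*$. So both equations hold.

A bilinear form on two coalgebras extends uniquely to a skew pairing of their tensor bialgebras. We thus obtain a skew pairing on $T(\tilde C)\otimes T(\tilde E)$. By (10), it is the pullback of $\sigma_1$ on $T(\tilde C)\otimes\tilde E$.

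The kernel of the bialgebra surjection $T(\tilde C)\to H_{\rm ad}$ is therefore a coideal orthogonal to $1$ and to $\tilde E$. By (11), it is orthogonal to all of $T(\tilde E)$. Symmetrically, the kernel of $T(\tilde E)\to K_{\rm ad}$ is orthogonal to $T(\tilde C)$. So the pairing descends to the required $\sigma$.

For uniqueness, the formula in (i) determines $\sigma$ on $H_{\rm ad}\otimes E$. Then $\sigma(Sy,Sb)=\sigma(y,b)$ and (11) determine it everywhere. This proves (i).

**Step 5: proof of (ii).** By (16), $\delta(d\rightharpoonup a)=d_1a_{-1}Sd_3\otimes(d_2\rightharpoonup a_0)$. Equivalently,
$$(d_1\rightharpoonup a)_{-1}\,d_2\otimes(d_1\rightharpoonup a)_0=d_1a_{-1}\otimes(d_2\rightharpoonup a_0)\qquad(d\in D,\ a\in K).\tag{18}$$
For $d=y\in H_{\rm ad}$ this reads
$$\sigma(y_1,a_{-2})\,a_{-1}y_2\otimes a_0=y_1a_{-2}\,\sigma(y_2,a_{-1})\otimes a_0,$$
which is (ii) for $b\in E$. Applying $S$ gives (ii) for $b\in S(E)$. By (11), if (ii) holds for $b$ in each of two subcoalgebras, then it holds for $b$ in their product. This proves (ii).

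**Step 6: proof of (iii).** Equation (18) can be rearranged in two ways:
$$d\,a_{-1}\otimes a_0=(d_1\rightharpoonup a)_{-1}\,d_2\otimes\big(S^{-1}d_3\rightharpoonup(d_1\rightharpoonup a)_0\big),\tag{19}$$
$$a_{-1}d\otimes a_0=d_2\,(S^{-1}d_1\rightharpoonup a)_{-1}\otimes\big(d_3\rightharpoonup(S^{-1}d_1\rightharpoonup a)_0\big).\tag{20}$$
Taking $d\in H$ gives $HE=EH$. Applying $S$ gives $HS(E)=S(E)H$. So $HK_{\rm ad}=K_{\rm ad}H$, and applying $p$ gives $H\rightharpoonup K_{\rm ad}\subseteq K_{\rm ad}$.

Now let $d\in K$. We have $d_1Sd_3\otimes d_2\in E\otimes K$. Writing $d=Se$ shows that $S(d_1)d_3\otimes d_2\in S(E)\otimes K$. Hence (19) and (20) give, for $b\in E$,
$$d_1b\,Sd_2\in EE,\qquad S(d_1)\,b\,d_2\in S(E)E.$$
By (15), the left adjoint action of $K$ therefore sends both $E$ and $S(E)$ into $K_{\rm ad}$. It is a module algebra action, so it preserves $K_{\rm ad}$. By (15) again, so does the right adjoint action. ∎

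### Proof of Theorem B(2) and B(3)

By B(1), we may apply Proposition 5.1 to the double cross product $D=H\bowtie H$ [Ma, §7.2]. Its factors are $H\otimes1$ and $1\otimes H$, and $(1\otimes x)(a\otimes1)=r(x\otimes a)$.

Part (i) gives a unique skew pairing $\sigma$ on $H_{\rm ad}$ with the stated formula. Part (ii) says that $r=r_\sigma$ on $H_{\rm ad}\otimes H_{\rm ad}$. Since $mr=m$, equation (12) follows, so $\sigma$ is coquasitriangular.

The coaction $\delta$ takes values in $H_{\rm ad}\otimes H$, and the YD braiding of $(H,\cdot)$ is
$$a\otimes b\mapsto(a_{-1}\rightharpoonup b)\otimes a_0=\sigma(a_{-1},b_{-1})\,b_0\otimes a_0.$$
This is the braiding of $(H_{\rm ad},\sigma)$-comodules, which proves B(2).

By (iii), $H_{\rm ad}$ is normal and stable under $H\rightharpoonup-$. So $I=HH_{\rm ad}^+=H_{\rm ad}^+H$ is a Hopf ideal. Let $\pi:H\to H/I$ be the projection. Since $\pi(a_{-1})\otimes a_0=1\otimes a$, we have
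$$\pi(a_1)\otimes a_2=\pi(a_1Sa_3)\pi(a_4)\otimes a_2=\pi(a_2)\otimes a_1.$$
Thus $H/I$ is cocommutative, and also $a_{-1}\otimes\pi(a_0)=1\otimes\pi(a)$.

For $y\in H_{\rm ad}$ we get $\pi(y\rightharpoonup a)=\sigma(y,a_{-1})\pi(a_0)=\varepsilon(y)\pi(a)$. Hence $I\rightharpoonup H\subseteq I$. Equation (2) and the stability of $H_{\rm ad}^+$ give $H\rightharpoonup I\subseteq I$. So $\rightharpoonup$ descends to $H/I$, and by (6) so does $\leftharpoonup$. This proves B(3).

The last assertion of the theorem follows from B(2) and (F3). ∎

### Two applications

**Corollary 5.2.**

1. *If $\operatorname{char}k\ne2$, the YD structures on the Hopf algebra $E(n)$, $n\geq1$, are in bijection with the $n\times n$ matrices over $k$.*
2. *Suppose $H$ contains a grouplike $g$ and an element $x\neq0$ with $\Delta x=x\otimes1+g\otimes x$ and $gx=\lambda xg$, where $\lambda^2\ne1$. Then $H$ has no YD structure.*

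Part 2 applies to every Hopf algebra containing a Taft algebra of dimension greater than $4$, or containing $U_q(\mathfrak{sl}_2)$ or $u_q(\mathfrak{sl}_2)$ with $q^4\ne1$.

*Proof.* If $\Delta x=x\otimes1+g\otimes x$, then $\delta(x)=x\otimes(1-g)+g\otimes x$. So $g,x\in H_{\rm ad}$ whenever $x$ and $1-g$ are linearly independent.

In particular, $E(n)_{\rm ad}=E(n)$. The Hopf algebra $E(n)$ is self-dual, and its quasitriangular structures are parametrized by all $n\times n$ matrices [PV]. Part 1 follows from Theorem B.

In part 2, $x$ and $1-g$ are independent because $x$ does not commute with $g$. A YD structure would thus give a coquasitriangular structure on a Hopf subalgebra containing $g$ and $x$. Equation (12) for the pairs $(g,x)$ and $(x,g)$ gives
$$(\sigma(g,g)-\lambda)\,xg\in k(g-g^2),\qquad(\lambda\sigma(g,g)-1)\,xg\in k(g-g^2).$$
Since $xg\notin k(g-g^2)$, this forces $\lambda^2=1$, a contradiction. ∎

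## 6. Proof of Theorem C

We recall the definition from [Sc]. Let $H$ be a Hopf algebra, and let $(K,\cdot)$ be a bialgebra in ${}^H_H\mathcal{YD}$ with action $\rightharpoonup$. A *YD relative Rota–Baxter operator* is a coalgebra map $R:K\to H$ such that
$$R(a)R(b)=R\big(a_1\cdot(Ra_2\rightharpoonup b)\big)$$
and, writing $t(a,b)=R(Ra\rightharpoonup b)$,
$$S\big(t(a_1,b_1)\big)R(a_2)R(b_2)\otimes t(a_3,b_3)=S\big(t(a_2,b_2)\big)R(a_3)R(b_3)\otimes t(a_1,b_1).\tag{21}$$
Since $R(1)$ is an idempotent grouplike, $R(1)=1$.

A morphism of operators is a pair $(f:H\to H',\,g:K\to K')$ of algebra and coalgebra maps with $fR=R'g$ and $g(h\rightharpoonup a)=f(h)\rightharpoonup g(a)$. A morphism between objects in the image of $L$ has $f=g$, so $L$ is fully faithful.

**Proof of C(2).** Let $R$ be injective, and identify $K$ with the sub-bialgebra $R(K)\subseteq H$. For $a,b\in K$ we have $ab=a_1\cdot(a_2\rightharpoonup b)$, and hence $a\cdot b=a_1(Sa_2\rightharpoonup b)$.

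Let $K^\times$ be the sum of all $S$-stable subcoalgebras of $H$ contained in $K$. A product of two such subcoalgebras is again one, so $K^\times$ is a Hopf subalgebra of $H$.

For $h\in H$ and $a\in K$, define $h\leftharpoonup a=S(h_1\rightharpoonup a_1)h_2a_2\in H$. As $K$ is a module algebra and a module coalgebra, for $a,b\in K$ we have
$$h\rightharpoonup ab=(h_1\rightharpoonup a_1)\cdot(h_2a_2\rightharpoonup b)=(h_1\rightharpoonup a_1)\big((h_2\leftharpoonup a_2)\rightharpoonup b\big).$$
For $a\in K^\times$ this gives $S(h\rightharpoonup a)=(h\leftharpoonup a_1)\rightharpoonup Sa_2$, exactly as in (7). Thus $H\rightharpoonup K^\times$ is an $S$-stable subcoalgebra contained in $K$, so it lies in $K^\times$. Both $\rightharpoonup$ and $\leftharpoonup$ therefore restrict to $K^\times$.

We check that they form a matched pair of actions. The unit and counit conditions are immediate. Equation (2) was just proved, (4) holds by definition, and (5) is (21). By (5),
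$$\Delta(x\leftharpoonup a)=(x_2\leftharpoonup a_2)\otimes S(x_1\rightharpoonup a_1)x_3a_3=(x_1\leftharpoonup a_1)\otimes(x_2\leftharpoonup a_2).$$
By (2) and (5),
$$x\leftharpoonup ab=S\big((x_1\leftharpoonup a_1)\rightharpoonup b_1\big)\,S(x_2\rightharpoonup a_2)\,x_3a_3b_2=(x\leftharpoonup a)\leftharpoonup b.$$
Finally, by (4),
$$\big(x\leftharpoonup(y_1\rightharpoonup a_1)\big)(y_2\leftharpoonup a_2)=S(x_1y_1\rightharpoonup a_1)\,x_2y_2a_2=xy\leftharpoonup a.$$
So $K^\times$ is a YD post-Hopf algebra whose product $\cdot$ is that of $K$. The inclusions define a morphism $L(K^\times)\to R$.

Let $(f,g):L(P)\to R$ be any morphism. Under our identification $f=g$. This map is a bialgebra map between Hopf algebras, so it commutes with the antipodes. Its image is therefore an $S$-stable subcoalgebra contained in $K$. Hence $(f,g)$ factors through $L(K^\times)\to R$ by a unique morphism $P\to K^\times$ of $\mathsf{YDPH}$. So $R\mapsto K^\times$ is right adjoint to $L$.

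**Proof of C(1).** If $R$ is bijective, then $K^\times=K=H$, and $L(K^\times)\to R$ is an isomorphism. So the fully faithful functor $L$ is essentially surjective onto the bijective operators.

**Proof of C(3).** Let $G=S_3$, and let $D=k^G\rtimes kG$ with the conjugation action and the tensor coalgebra structure. The counit $\varepsilon:D\to k$ is an operator. Its domain has an antipode and the coadjoint coaction, which here is trivial.

If $L$ had a right adjoint, there would be a universal morphism $(f,g):L(P)\to(\varepsilon:D\to k)$. It satisfies $g(x\rightharpoonup a)=\varepsilon(x)g(a)$, so $g$ is a Hopf algebra map from the subadjacent Hopf algebra of $P$ to $D$. Applying $g\otimes g$ to (5) and using (6) gives
$$b_1\otimes S(b_2)\,y\,b_3=b_3\otimes S(b_1)\,y\,b_2\qquad(y,b\in g(P)).\tag{22}$$

The trivial left action is a YD structure on $kG$, with right action given by conjugation. It is also a YD structure on $k^G$, with trivial right action. The inclusions of $kG$ and $k^G$ in $D$ give morphisms to $\varepsilon:D\to k$. By universality, $g(P)$ contains both subalgebras.

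Take $y\in G$ and $b\in k^G$ in (22). Multiply the second tensor factor by $y^{-1}$ on the right, and evaluate at $(u,v)\in G\times G$. We obtain
$$b(u\,v^{-1}y^{-1}vy)=b(v^{-1}y^{-1}vy\,u)$$
for all $b,u,v,y$. So every commutator in $S_3$ is central, which is false. ∎
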